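\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\co}{\colon\thinspace}

\title{The limits of skein theory for subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finite presentability is a Morita invariant of subfactor planar algebras, and that a Bisch--Haagerup planar algebra is finitely presented exactly when its group is of type $F_3$. A finite presentation always gives an algorithm to expand a diagram in a basis. However, already at index six, the principal graph need not be computable, and finite depth is undecidable.
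\end{abstract}

\maketitle

%=============================================================
\section{Introduction}

Planar algebras \cite{jonesplanar} and spiders \cite{kuperberg} let us define a tensor category by generators and relations, as we would a group. Two programs have grown out of this idea. The {\em Kuperberg program}, as formulated in \cite{mps}, asks for a presentation of each planar algebra of interest, from which its properties should then be deduced. The {\em Jones program}, from Appendix~B of \cite{jonesannular}, asks for a basis, together with an algorithm that expands any diagram in that basis.

Bigelow \cite{bigelow} gave presentations and carried out the Jones program for the $ADE$ planar algebras. Kodiyalam and Tupurani \cite{kt} then showed that every subfactor planar algebra of finite depth is finitely presented. This paper is about how far the two programs can go in general, and how they are related.

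We prove two results that apply to every subfactor planar algebra. First, a finite presentation always solves the Jones program in a weak sense: there is a basis of single diagrams, and an algorithm to expand in it. Second, the existence of a finite presentation depends only on the Morita class of the category of bimodules. We use this to decide which of the planar algebras of Bisch and Haagerup \cite{bh} are finitely presented. They are the ones whose group is of type $F_3$.

Our main result, Theorem~\ref{thm:main}, is that both programs break down for irreducible subfactors of index six.
\begin{itemize}
\item There is a finitely presented planar algebra for which no algorithm can list a basis of each box space. Its principal graph is not computable.
\item There is a finitely generated planar algebra for which such an algorithm exists, but which has no finite presentation.
\item No algorithm can tell from a finite presentation whether the planar algebra has finite depth, or whether it is amenable. This holds even if the presentation is guaranteed to define a subfactor planar algebra.
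\end{itemize}
For comparison, the irreducible subfactor planar algebras of index at most $5\frac14$ have been classified \cite{amp}.

The closest earlier work is Section~2.7 of \cite{jonesplanar}. There Jones attaches a planar algebra to a group. He deduces that a planar algebra need not be finitely generated, and that the dimensions of a planar subalgebra of the tensor planar algebra cannot be computed in general. Nicoar\u{a} and Popa \cite{np} recently gave a subfactor of index eight whose dimensions are not computable, as one member of an uncountable family. Neither of these results provides a finite presentation. A presentation must force every closed diagram to be a scalar, and this is a condition on a second homotopy group.

We should be plain about what we do not do. Our examples are built from groups, and the undecidability comes in the end from the word problem. We construct no new kind of subfactor, and we do not determine the least index at which these phenomena occur.

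Section~\ref{sec:planar} fixes terminology. In Section~\ref{sec:basis} we obtain a basis from a presentation, and in Section~\ref{sec:morita} we prove Morita invariance. Section~\ref{sec:group} treats the planar algebras of a group. Section~\ref{sec:wreath} contains the construction that brings the index down to six, and Section~\ref{sec:six} contains the main theorem.

%----------------------
\section{Planar algebras}
\label{sec:planar}

We assume familiarity with \cite{jonesplanar}. We will need more colors than are usual.

%-------------------------------------------
\subsection{Palettes}

A {\em palette} $\Pi$ consists of a finite set of region colors and a finite set of strand colors. Strands are oriented, and the color of a strand determines the colors of the regions on its two sides. A {\em word} is a sequence of strands with matching regions, and $\bar w$ is the reverse of $w$. There is an empty word for each region color.

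A planar algebra $\cP$ on $\Pi$ has a complex vector space $\cP_w$ for each word $w$ that can be read around a disk from a basepoint. Tangles colored by $\Pi$ act on these spaces. We write $\Hom(v,w)$ for the space of boxes drawn in a rectangle with input $v$ and output $w$, and we compose boxes like functions. If $\Pi'$ is a subpalette of $\Pi$, then the spaces $\cP_w$ with $w$ in $\Pi'$ form a planar algebra $\cP|\Pi'$.

A shaded planar algebra is a planar algebra on the palette with two region colors and one strand color between them. In this case $\cP_n$ is the space of boxes with $2n$ endpoints, with a fixed shading at the basepoint.

%-------------------------------------------
\subsection{Presentations}

The free planar algebra on a set of boxes has as a basis all diagrams made from those boxes, up to isotopy in the disk. A {\em presentation} of $\cP$ expresses it as the quotient of a free planar algebra by the ideal generated by a set of relations. Nothing is implicit, so even the value of a closed loop must follow from the relations.

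\begin{lem}
\label{lem:tietze}
Let $\phi \co \cQ \to \cP$ be a surjective morphism.
\begin{enumerate}
\item If $\cQ$ is finitely generated and $\cP$ is finitely presented, then $\ker\phi$ is a finitely generated ideal.
\item If $\cQ$ is finitely presented and there is a morphism $\psi$ with $\phi\psi = \id$, then $\cP$ is finitely presented.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), lift the generators of $\cP$ to $\cQ$. Impose on the lifts the relations of $\cP$, and for each generator of $\cQ$ impose one relation in $\ker\phi$ that expresses it in terms of the lifts. The lifts then define a surjection from $\cP$ to the resulting quotient of $\cQ$, and $\phi$ induces its inverse.

For (2), impose $x = \psi\phi(x)$ for each generator $x$ of $\cQ$. This equation then holds for all $x$, so we have killed exactly $\ker\phi$.
\end{proof}

%-------------------------------------------
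\subsection{Algorithms}

The coefficients of a finite presentation lie in a finitely generated field $k$, in which arithmetic is computable. When a presentation is the input or output of an algorithm, its coefficients will be algebraic numbers.

We can enumerate the $k$-linear consequences of the relations. A $k$-linear combination of diagrams that vanishes in $\cP$ is such a consequence, since a linear system over $k$ with a complex solution has a solution over $k$. Thus any true identity between diagrams can be confirmed by a finite search.

%-------------------------------------------
\subsection{Bimodules}

Let $\cC$ be a $C^*$-$2$-category with duals, direct sums and summands, with its spherical structure. Assume that the identity $1$-morphisms are simple, and that any two objects are joined by a non-zero $1$-morphism. We call the $1$-morphisms {\em bimodules}, and write their products from left to right.

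If the regions of a palette $\Pi$ are labeled by objects of $\cC$ and its strands by bimodules, then the $2$-morphisms form a planar algebra $\cP(\Pi)$. Say $\Pi$ is {\em generating} if it is non-empty, and every bimodule between the labels of two of its regions is a summand of a direct sum of words in $\Pi$ between those regions.

The subfactor planar algebras are the planar algebras $\cP(\Pi)$ where $\Pi$ is the shaded palette and is generating. Two of them are {\em Morita equivalent} if they arise in this way from the same $\cC$. See \cite{muger} for this point of view.

%----------------------------
\section{A basis}
\label{sec:basis}

We begin with what can always be done. Let $\cP$ be a subfactor planar algebra with a finite presentation. Fix a computable enumeration of the diagrams.

\begin{defn}
Let $\mathcal{B}_n$ be the set of diagrams in $\cP_n$ that are not linear combinations of earlier diagrams in $\cP_n$.
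\end{defn}

Clearly $\mathcal{B}_n$ is a basis for $\cP_n$.

\begin{thm}
\label{thm:basis}
There is an algorithm that takes a diagram in any $\cP_n$, decides whether it lies in $\mathcal{B}_n$, and writes it as a linear combination of elements of $\mathcal{B}_n$.
\end{thm}

\begin{proof}
A closed diagram equals a unique scalar multiple of the empty diagram. We can find this scalar by searching through the consequences of the relations.

Let $D$ be a diagram. By induction on its place in the enumeration, we can find the elements $B_1,\dots,B_r$ of $\mathcal{B}_n$ that precede it. Run two searches in parallel. The first looks for an identity $D = \sum \lambda_i B_i$. The second looks for $r+1$ diagrams whose pairings with $D,B_1,\dots,B_r$ form an invertible matrix. The pairing that glues two boxes into a closed diagram is non-degenerate, so exactly one search succeeds.
\end{proof}

This is the argument that Kuznetsov used to solve the word problem in a finitely presented simple group. Notice that it never tells us when we have found all of $\mathcal{B}_n$. We will see that this defect cannot be repaired.

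%----------------------------
\section{Morita invariance}
\label{sec:morita}

In this section we show that a finite presentation survives any change of generating bimodules.

\begin{thm}
\label{thm:morita}
Let $\Pi_1$ and $\Pi_2$ be generating palettes in $\cC$. Then $\cP(\Pi_1)$ is finitely presented if and only if $\cP(\Pi_2)$ is. The same holds for finite generation. In particular, both properties are Morita invariants of subfactor planar algebras.
\end{thm}

We change one color at a time. In the next two lemmas, $\cP$ is a planar algebra on a palette $\Pi$, and $\cP' = \cP|\Pi'$ for a subpalette $\Pi'$. We give the proofs for finite presentation. For finite generation, use the same proofs and allow infinitely many relations.

%---------------
\subsection{Changing a strand}

\begin{lem}
\label{lem:strand}
Suppose $\Pi$ is $\Pi'$ with one more strand color $y$. Suppose
\begin{equation}
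\label{eq:factor}
\id_y = \sum_{i=1}^m s_i r_i,
\end{equation}
where $r_i \in \Hom(y,w_i)$, $s_i \in \Hom(w_i,y)$, and each $w_i$ is a word in $\Pi'$. Then $\cP$ is finitely presented if and only if $\cP'$ is.
\end{lem}

\begin{proof}
Put $p_{ij} = r_i s_j$. This is an idempotent matrix with entries in $\cP'$.

Suppose $\cP'$ is finitely presented. Define $\cQ$ by adding to its presentation the generators $r_i$ and $s_i$, the relation (\ref{eq:factor}), and the relations $r_i s_j = p_{ij}$. There are morphisms $\cP' \to \cQ|\Pi' \to \cP'$ whose composition is the identity.

Consider a diagram in $\cQ$ with boundary in $\Pi'$. By (\ref{eq:factor}), we can assume it has no closed loop of color $y$. Then every strand of color $y$ runs from some $s_j$ to some $r_i$. Shrink this strand and replace the two boxes by $p_{ij}$. This shows that $\cP' \to \cQ|\Pi'$ is surjective, so $\cQ \to \cP$ is bijective on words in $\Pi'$.

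For any other word $w$, attach $r_i$ or $s_i$ to each endpoint of color $y$, according to its orientation. This makes $\cQ_w$ a retract of a direct sum of spaces $\cQ_{w'}$ with $w'$ in $\Pi'$, compatibly with the map to $\cP$. Thus $\cQ \cong \cP$.

Conversely, suppose $\cP$ is finitely presented. We define a planar algebra $\cR$ on $\Pi'$. It has generators $p_{ij}$, subject to $\sum_j p_{ij}p_{jl} = p_{il}$. It also has a generator $g_I$ for each generator $g$ of $\cP$ and each assignment $I$ of indices to the endpoints of $g$ of color $y$. An endpoint with index $i$ is replaced by $w_i$.

Let $D$ be a diagram in the generators of $\cP$, and let $I$ assign indices to its endpoints of color $y$. Define $D_I \in \cR$ by replacing each strand of color $y$ by one copy of the matrix $(p_{ij})$, replacing each generator $g$ by the array $(g_J)$, and summing over internal indices. Since the matrix is idempotent, this operation is compatible with gluing. Impose on $\cR$ the relations $\rho_I = 0$, for every defining relation $\rho$ of $\cP$ and every $I$.

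Applied to diagrams with boundary in $\Pi'$, the operation now gives a morphism $\psi \co \cP' \to \cR$. Define $\phi \co \cR \to \cP'$ by sending $p_{ij}$ to $r_i s_j$, and sending $g_I$ to $g$ with the appropriate $r_i$ and $s_i$ attached. By (\ref{eq:factor}), $\phi$ is well defined and $\phi\psi = \id$. Now apply Lemma~\ref{lem:tietze}.
\end{proof}

%---------------
\subsection{Changing a region}

Now let $\Pi$ be $\Pi'$ with one more region color $b$, and one more strand color $z$ that separates $b$ from a region color $a$ of $\Pi'$. Write $z\bar z$ for the pair of strands that bounds a strip of color $b$.

Suppose $\Pi'$ has a strand color $q$, with $a$ on both sides, and there are boxes $u \in \Hom(q,z\bar z)$ and $v \in \Hom(z \bar z,q)$ satisfying the following {\em basic relations}.
\begin{itemize}
\item $vu = \id_q$.
\item $uv = \id_{z \bar z}$.
\item A loop of color $z$ around an empty disk of color $a$ is a non-zero scalar $\delta$.
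\end{itemize}

\begin{lem}
\label{lem:region}
In this situation, $\cP$ is finitely presented if and only if $\cP'$ is.
\end{lem}

\begin{proof}
First, the basic relations make every box space a retract of one with boundary in $\Pi'$. If the word is non-empty, attach $v$ to each boundary interval of color $b$. This is undone by attaching $u$. If it is the empty word of color $b$, first place the box beside a strand of color $z$. This is undone by closing up that strand on the other side and dividing by $\delta$.

A {\em polygon} is a disk of color $b$ bounded by strands of color $z$, with a finite sequence $\sigma$ of corners, each of which is $u$ or $v$. It has one strand of color $q$ at each corner, so it is an element $c_\sigma$ of $\cP'$. The relation $uv = \id$ lets us {\em cut} a region of color $b$ along any arc that joins two points on strands of color $z$. The cut creates two corners, joined by a strand of color $q$.

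Suppose $\cP'$ is finitely presented. Define $\cQ$ by adding to its presentation the generators $u$ and $v$, the basic relations, and relations that equate each polygon with at most three corners to its value in $\cP'$. In a diagram with boundary in $\Pi'$, every region of color $b$ can be cut into such polygons. Thus $\cP' \to \cQ|\Pi'$ is surjective. As in the previous lemma, and using the first paragraph, it follows that $\cQ \cong \cP$.

Conversely, suppose $\cP$ is finitely presented. Add $u$, $v$ and the basic relations to the presentation. By the first paragraph, we can then replace each of the other generators and relations by one with boundary in $\Pi'$.

We define a planar algebra $\cR$ on $\Pi'$. Its generators are those of $\cP$ other than $u$ and $v$, together with a symbol $c_\sigma$ for each polygon with at most four corners. To begin with, impose the following relations, all of which hold in $\cP'$.
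\begin{enumerate}
\item Rotating $c_\sigma$ permutes $\sigma$ cyclically.
\item The polygon with two corners $u$ and $v$ is a strand of color $q$.
\item Two polygons joined along one strand are equal to the merged polygon, whenever all three have at most four corners.
\item A triangle with two adjacent strands joined to each other is $\delta$ times a polygon with one corner.
\end{enumerate}

By (1)--(3), a planar tree of polygons with at most three corners depends only on its outer sequence $\sigma$. Indeed, polygons with at most two corners can be absorbed into a neighbor or used to reverse an edge, and any two planar trivalent trees with the same leaves are related by moves through a vertex of valency four. This defines $c_\sigma \in \cR$ for all $\sigma$. The analogues of (1), (3) and (4) then hold for polygons of every size.

Let $D$ be a diagram in the generators of $\cP$ with boundary in $\Pi'$. Cut each region of color $b$ into polygons, and let $\psi(D) \in \cR$ be the result. The cuts in a region are dual to a spine of that region, with a leg at each corner. Any two spines of a surface with boundary are related by contracting and expanding edges with distinct endpoints; see \cite{hatcher}. So by (3), $\psi(D)$ does not depend on the cuts. This is the usual invariance of a two-dimensional state sum \cite{fhk}.

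The map $\psi$ respects $vu = \id$ by (2), and $uv = \id$ because the cuts do not matter. It respects the loop relation by (4), as we see by making one cut to the loop. For each remaining defining relation $\rho$ of $\cP$, impose $\psi(\rho) = 0$ on $\cR$. No region of color $b$ meets the boundary of $\rho$, so $\psi$ then kills every diagram that contains $\rho$. We obtain a morphism $\psi \co \cP' \to \cR$. The obvious morphism $\phi \co \cR \to \cP'$ satisfies $\phi\psi = \id$, and Lemma~\ref{lem:tietze} applies.
\end{proof}

We can now prove Theorem~\ref{thm:morita}. By Lemma~\ref{lem:strand}, adding a strand color to a generating palette does not affect finite presentability.

To add a region color $b$, choose a non-zero bimodule $z$ from an existing region color $a$ to $b$. Add a strand color $q$ labeled by $z \bar z$, and then add $b$ and $z$. By Lemma~\ref{lem:region}, this does not affect finite presentability either. The new palette is generating. For example, a bimodule $y$ ending at $b$ is a summand of $(y \bar z) z$, since $\bar z z$ contains the identity.

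We may therefore assume $\Pi_1$ and $\Pi_2$ have the same region colors. Their union is then obtained from either one by adding strand colors, and the theorem follows.

%----------------------------
\section{The planar algebras of a group}
\label{sec:group}

Let $G$ be a finitely generated group. Let $\cC(G)$ be the following $2$-category. An object is a finite subgroup of $G$. A bimodule from $H$ to $K$ is a finite-dimensional $G$-graded Hilbert space with commuting unitary actions of $H$ on the left and $K$ on the right, compatible with the grading. Bimodules are multiplied by the relative tensor product.

Let $z_H$ be $\C[H]$, regarded as a bimodule from the trivial subgroup to $H$. Then $q_H = z_H \bar z_H$ is the direct sum of the elements of $H$, where an element of $G$ stands for a line in that degree.

\begin{defn}
Suppose $G$ is generated by non-trivial finite subgroups $H$ and $K$. The {\em Bisch--Haagerup planar algebra} $\cP(G;H,K)$ is the shaded planar algebra with regions $H$ and $K$ and strand $X = \bar z_H z_K$.
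\end{defn}

This is the standard invariant of $R^H \subset R \rtimes K$, for an outer action of $G$ on the hyperfinite factor $R$. It has index $|H||K|$. It is irreducible if $H \cap K = 1$, it has finite depth if and only if $G$ is finite, and it is amenable if and only if $G$ is amenable. See \cite{bh} and \cite{bdg}.

We have $(X \bar X)^n = \bar z_H q_K (q_H q_K)^{n-1} z_H$. Every element of $G$ occurs in the middle factor for large $n$, so the palette is generating. Rotating the last strand to the front gives, for $n \ge 1$,
\begin{equation}
\label{eq:dim}
\dim \cP(G;H,K)_n = \#\{ (h_1,k_1,\dots,h_n,k_n) \in (H \times K)^n : h_1k_1 \cdots h_nk_n = 1 \}.
\end{equation}

Recall that $G$ is {\em of type $F_3$} if it is the fundamental group of a finite complex $Y$ with $\pi_2(Y) = 0$.

\begin{thm}
\label{thm:Fthree}
$\cP(G;H,K)$ is finitely generated if and only if $G$ is finitely presented. It is finitely presented if and only if $G$ is of type $F_3$.
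\end{thm}

By Theorem~\ref{thm:morita}, we may use any generating palette. Take one region, labeled by the trivial subgroup, and one strand for each member of a finite generating family $S$ of $G$. Call the resulting planar algebra $\cP(G,S)$. Its space $\cP(G,S)_w$ is $\C$ if $w = 1$ in $G$, and zero otherwise. Tangles act by multiplying scalars. It remains to prove the following.

\begin{lem}
\label{lem:pointed}
$\cP(G,S)$ is finitely generated if and only if $G$ is finitely presented. It is finitely presented if and only if $G$ is of type $F_3$.
\end{lem}

The first statement is in essence due to Jones \cite[Section~2.7]{jonesplanar}. The second is a linear analogue of the theorem that finite derivation type is equivalent to type $F_3$ for groups \cite{co}.

\begin{proof}
Suppose $\cP(G,S)$ is generated by finitely many boxes. Every word that is trivial in $G$ bounds a diagram in these boxes, so it lies in the normal closure of their boundary words. Thus $G$ is finitely presented.

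Now let $\langle S \mid T \rangle$ be a finite presentation of $G$, with $2$-complex $Z$. Define a planar algebra $\cQ$ with a generator for each $t \in T$, whose boundary is $t$, and a second generator that is its mirror image. The relations say that each cup is inverse to its mirror image cap, and that each generator is inverse to its mirror image. Here a box with boundary $w$ is regarded as a morphism from the empty word to $w$. By van Kampen's lemma, the morphism $\cQ \to \cP(G,S)$ that sends every diagram to $1$ is surjective. This proves the first statement.

The diagrams of $\cQ$ are the {\em pictures} over the presentation. The relations generate the same equivalence as the standard moves on pictures: bridge moves, and insertion or deletion of floating circles and folding pairs. Closed pictures modulo these moves correspond bijectively to elements of $\pi_2(Z)$; see \cite{bp}. Addition is given by disjoint union, and $G$ acts by surrounding a picture with loops.

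Every diagram $D$ is built from cups, caps and generators, so it is inverse to its mirror image $D^*$. Hence two diagrams $D$ and $D'$ with the same boundary satisfy
\begin{equation}
\label{eq:closed}
D' = D\,(D^* D'),
\end{equation}
where $D^*D'$ is closed.

Suppose $G$ is of type $F_3$. We may change $S$, by Lemma~\ref{lem:strand}. So take $Z$ to be the $2$-skeleton of a finite complex $Y$ with one vertex and $\pi_2(Y) = 0$. The boundaries of the $3$-cells give finitely many closed pictures that generate $\pi_2(Z)$ as a $G$-module. Add to $\cQ$ the relations that set these equal to $1$. Then every closed picture equals $1$. By (\ref{eq:closed}), any two diagrams with the same boundary are equal. So we have a finite presentation of $\cP(G,S)$.

Conversely, suppose $\cP(G,S)$ is finitely presented. The kernel of $\cQ \to \cP(G,S)$ is spanned by differences of diagrams with the same boundary. By Lemma~\ref{lem:tietze} and (\ref{eq:closed}), it is generated by finitely many elements $E_i - 1$, where the $E_i$ are closed pictures. Attach $3$-cells to $Z$ along the $E_i$ to get a finite complex $Y$. The class of a closed picture in $\pi_2(Y)$ is unchanged if we insert some $E_i$ into any of its regions. Taking this class therefore defines a surjection from the space of closed boxes of $\cP(G,S)$ to the group algebra $\C[\pi_2(Y)]$. The former is one-dimensional, so $\pi_2(Y) = 0$.
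\end{proof}

We will need to know that these presentations can be computed.

\begin{lem}
\label{lem:effective}
There is an algorithm with the following input and output. The input is a finite simplicial complex $Y$ with $\pi_2(Y) = 0$, and edge loops $\alpha$ and $\beta$ of orders two and three that generate $G = \pi_1(Y)$. The output is a finite presentation of $\cP(G;\langle\alpha\rangle,\langle\beta\rangle)$ with algebraic coefficients.
\end{lem}

\begin{proof}
Collapse a maximal tree in $Y$. The proof of Lemma~\ref{lem:pointed} gives a presentation of $\cP(G,S)$, with one closed picture for each $3$-simplex.

Put $H = \langle\alpha\rangle$ and $K = \langle\beta\rangle$. The proofs of Lemmas~\ref{lem:strand} and~\ref{lem:region} let us add a color as soon as we can write the $p_{ij}$, or the polygons with at most three corners, in terms of the current generators. Add the strands $q_H$ and $q_K$, which are direct sums of powers of $\alpha$ and $\beta$. Next add the regions $H$ and $K$, with the strands $z_H$ and $z_K$. Each matrix entry of a polygon is an explicit algebraic number times the element $1 \in \cP(G,S)_w$, for a known trivial word $w$. This element is represented by any picture with boundary $w$, and we can find one by search. Finally add the strands $X = \bar z_H z_K$ and $q' = \bar z_H z_H$.

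The palette with regions $1,H,K$ and strands $X,q',z_H$ is generating. So we can remove all other strands, then remove the region $1$ together with $z_H$, and then remove $q'$. To remove a color, the proofs of the two lemmas need only boxes $r_i,s_i$ satisfying (\ref{eq:factor}), or boxes $u,v$ satisfying the basic relations. Such boxes exist. They exist with algebraic coefficients, by the Nullstellensatz. Thus we can find them by search.
\end{proof}

%----------------------------
\section{Generators of order two and three}
\label{sec:wreath}

To reach index six, we need groups generated by an element of order two and an element of order three. There are many embedding theorems for such groups, but we need one that preserves both finiteness and type $F_3$. We use wreath products, and isolate coordinates by commutators in the manner of \cite{nn}.

For a group $B$ of permutations of $m$ points, write $G \wr B = G^m \rtimes B$.

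\begin{lem}
\label{lem:wreath}
For every $k$ there is a finite permutation group $B$ with the following property. If $G$ is a perfect group generated by $g_1,\dots,g_k$, then $G \wr B$ is generated by an element $\alpha$ of order two and an element $\beta$ of order three. These are given by formulas in the $g_i$ that depend only on $k$.
\end{lem}

\begin{proof}
Let $W = G \wr A_5$. This is perfect. It is generated by elements $w_1,\dots,w_{k+2}$, namely the $g_i$ in the first coordinate and two generators of $A_5$.

Any element of $W$ outside $G^5$ normally generates $W$. Indeed, its normal closure $N$ maps onto $A_5$, so contains an element $n$ that moves the first coordinate. If $x$ and $y$ lie in the first copy of $G$, then $[[x,n],y] = [x,y]$ lies in $N$. Since $G$ is perfect, $N$ contains that copy of $G$, and hence all of $W$.

Let $p \equiv 1 \pmod 4$ be a large prime, and let $\Omega = \F_p \cup \{\infty\}$. The permutations
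$$a(x) = -1/x, \qquad b(x) = -1/(x+1)$$
have orders two and three, and generate the transitive group $PSL_2(\F_p)$. We have $ab(x) = x+1$. The permutation $a$ has two fixed points and $(p-1)/2$ transpositions, and $b$ has at most $(p+1)/3 + 2$ orbits.

Form the connected graph whose vertices are the orbits of $b$ and whose edges are the transpositions of $a$. Choose a spanning tree. If $p$ is large enough in terms of $k$, there are $k+2$ edges $\{x_i,y_i\}$ that are not in the tree and are not $\{0,\infty\}$. Let $x_0$ be a fixed point of $a$, and let $t \in A_5$ satisfy $t^2 = 1$. Define $\ell \co \Omega \to W$ by
$$\ell(x_i) = w_i, \qquad \ell(y_i) = w_i^{-1}, \qquad \ell(x_0) = t,$$
for $1 \le i \le k+2$, and $\ell = 1$ elsewhere. Regard $W \wr PSL_2(\F_p)$ as a group of permutations of $\Omega \times W$, and put
$$\alpha(x,w) = (a(x),\ell(x)w), \qquad \beta(x,w) = (b(x),w).$$
These have orders two and three. Let $\Gamma$ be the group they generate, and let $M = \Gamma \cap W^\Omega$. We will show that $M = W^\Omega$.

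Consider $f = (\alpha\beta)^p \in M$. Its coordinate at $\infty$ is trivial, since $b(\infty) = 0$ and $\ell(0) = 1$. Its other coordinates are all conjugate to a single product $h$, in which $t$ occurs exactly once. Either $t = 1$ or an involution $t$ makes the image of $h$ in $A_5$ non-trivial. Choose $t$ accordingly. Then $h$ normally generates $W$, and the choice does not depend on $G$.

Write $\pi_x$ for the coordinate at $x \in \Omega$. It is a homomorphism on the stabilizer of $x$ in $\Gamma$. This homomorphism maps onto $W$, because we can travel between any two points of $\Omega$ along the spanning tree without picking up a label, and crossing the edge $\{x_i,y_i\}$ picks up $w_i$.

Fix $x$. For each $y \neq x$, some conjugate of $f$ has trivial coordinate at $y$, and has a conjugate of $h$ as its coordinate at $x$. Since $\pi_x(M)$ is normal in $W$, it follows that $\pi_x(M) = W$. Let $M_y$ be the kernel of $\pi_y$ on $M$. Then $\pi_x(M_y)$ is normal in $W$ and contains a conjugate of $h$, so it is also $W$.

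Take the iterated commutator of the subgroups $M_y$ over all $y \neq x$. It is trivial in every coordinate except $x$. It maps onto $W$ at $x$, because $W$ is perfect. Thus $M = W^\Omega$, and $\Gamma = W \wr PSL_2(\F_p)$. This is $G \wr B$, where $B = A_5 \wr PSL_2(\F_p)$ acts on $5(p+1)$ points.
\end{proof}

\begin{defn}
For a perfect group $G$ with chosen generators, let
$$\cP[G] = \cP(G \wr B;\langle\alpha\rangle,\langle\beta\rangle).$$
\end{defn}

This is an irreducible subfactor planar algebra of index six.

\begin{lem}
\label{lem:present}
Suppose $E$ is a finite simplicial complex with $\pi_2(E) = 0$ and with perfect fundamental group $G$. Then $\cP[G]$ has a finite presentation, which can be computed from $E$ and edge loops that generate $G$.
\end{lem}

\begin{proof}
Let $J$ be the join of four copies of $B$. This is a $2$-connected finite complex on which $B$ acts freely. Let $B$ permute the factors of $E^m$, and put $Y = (E^m \times J)/B$. Then $\pi_1(Y) = G \wr B$. Also $\pi_2(Y) = 0$, since $Y$ is covered by $E^m \times J$. We can write down a triangulation of $Y$ and loops that represent $\alpha$ and $\beta$. Now apply Lemma~\ref{lem:effective}.
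\end{proof}

%----------------------------
\section{Index six}
\label{sec:six}

We come to the main theorem. All of the planar algebras in it are irreducible subfactor planar algebras of index six, and all coefficients are algebraic.

\begin{thm}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item There is a finitely presented $\cP$ such that $\dim \cP_n$ is not a computable function of $n$. Thus no algorithm takes $n$ and lists a basis of $\cP_n$, or draws the principal graph out to depth $n$.
\item There is a finitely generated $\cP$ that is not finitely presented, although there is an algorithm that lists a basis of each $\cP_n$ and expands any diagram in it.
\item There are a planar algebra $\cP^0$ of finite depth, an integer $n$, and a computable sequence of finite presentations of planar algebras $\cP^1,\cP^2,\dots$, with the following properties. For each $j$, either $\cP^j \cong \cP^0$, or else $\cP^j$ is non-amenable, has infinite depth, and satisfies $\dim \cP^j_n < \dim \cP^0_n$. No algorithm decides which of these holds.
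\end{enumerate}
\end{thm}

We use three facts from group theory.
\begin{itemize}
\item There is a finite presentation $\langle x_1,\dots,x_l \mid T \rangle$ whose $2$-complex is aspherical and whose group $\Lambda$ has unsolvable word problem \cite{cm}.
\item Higman's presentation
$$A = \langle a,b,c,d \mid aba^{-1} = b^2,\ bcb^{-1} = c^2,\ cdc^{-1} = d^2,\ dad^{-1} = a^2 \rangle$$
is aspherical, and $a$ and $c$ generate a free group of rank two \cite{higman}, \cite{dv}. Note that killing $a$ kills all of $A$.
\item Let $\Sigma$ be the kernel of the map from a direct product of three free groups of rank two to $\Z$ that sends each of the six generators to $1$. Then $\Sigma$ is finitely presented, but $H_3(\Sigma;\Z)$ is not finitely generated \cite{stallings}, \cite{bieri}.
\end{itemize}

The next lemma is a version of the Adian--Rabin construction. Aspherical versions go back to \cite{cm}, and the idea of following one by a central extension is borrowed from \cite{bridson}.

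\begin{lem}
\label{lem:rabin}
From a word $w$ in $x_1,\dots,x_l$ we can compute a finite simplicial complex $E_w$ with $\pi_2(E_w) = 0$, and $k$ edge loops that generate $G_w = \pi_1(E_w)$, where $k$ does not depend on $w$. The group $G_w$ is perfect. If $w = 1$ in $\Lambda$ then $G_w$ is trivial. Otherwise $G_w$ contains a non-abelian free group and has unsolvable word problem.
\end{lem}

\begin{proof}
Start with $\Lambda * \langle z \rangle$. It is generated by $\xi_0 = z$ and the $\xi_i = x_i z$, each of which has infinite order. For $i = 0,\dots,l$, add a generator $y_i$, a copy $A_i$ of Higman's presentation, and the relations
$$y_i [w,z] y_i^{-1} = \xi_i, \qquad a_i = [w,z^2], \qquad c_i = y_i.$$
Let $Z_w$ be the $2$-complex of this presentation, and let $L_w$ be its group.

If $w = 1$, the relations kill each $\xi_i$ and each $a_i$, hence each $A_i$, hence each $y_i$. So $L_w$ is trivial. The same computation shows that the abelianization of $L_w$ is always trivial.

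Suppose $w \neq 1$. Then $[w,z]$ has infinite order, so adding the $y_i$ gives an HNN extension. By the normal form in a free product, no non-zero power of $[w,z^2]$ lies in the cyclic group generated by $[w,z]$ or by $\xi_i$. By Britton's lemma, $[w,z^2]$ and $y_i$ generate a free group of rank two. So each $A_i$ is attached by an amalgamation along a free group. Thus $L_w$ contains $\Lambda$ and a non-abelian free group. Also $Z_w$ is homotopy equivalent to a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical \cite{sw}.

In either case $H_1(Z_w) = 0$, and so $H_2(Z_w) \cong \Z^r$, where $r = \chi(Z_w) - 1$ does not depend on $w$. Let $E_w$ be the principal $(S^1)^r$-bundle over $Z_w$ whose Chern class is an isomorphism $H_2(Z_w) \to \Z^r$. A cellular cocycle for this class can be found by linear algebra. It tells us how to glue the trivial bundles over the $2$-cells to the trivial bundle over the $1$-skeleton, so we can compute a triangulation of $E_w$.

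We have exact sequences
$$0 \to \pi_2(E_w) \to \pi_2(Z_w) \to \Z^r \to G_w \to L_w \to 1,$$
$$H_2(Z_w) \to \Z^r \to H_1(E_w) \to H_1(Z_w) = 0.$$
The second shows that $G_w$ is perfect. If $w = 1$, then $\pi_2(Z_w) \to \Z^r$ is an isomorphism by the Hurewicz theorem, so $\pi_2(E_w)$ and $G_w$ are both trivial. If $w \neq 1$, then $\pi_2(E_w) = 0$ and $G_w$ is a central extension of $L_w$ by $\Z^r$. In either case $G_w$ is generated by lifts of the generators of $L_w$ and the $r$ circles of the fiber.

Suppose $w \neq 1$. A free subgroup of $L_w$ lifts to $G_w$. Suppose $G_w$ had solvable word problem. To solve the word problem in $L_w$, lift a word to $G_w$ and test whether it commutes with every generator. If not, it is non-trivial in $L_w$. If so, it is central in $L_w$. A word in $\Lambda$ that is central in $L_w$ commutes with $z$, and so is trivial. This would solve the word problem in $\Lambda$, which is impossible.
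\end{proof}

We now prove the three parts of Theorem~\ref{thm:main}.

For (1), fix a word $w \neq 1$ and let $\cP = \cP[G_w]$. This is finitely presented by Lemma~\ref{lem:present}. Suppose we could compute $\dim \cP_n$. Any word in $\alpha$ and $\beta$ can be put in the form $h_1k_1 \cdots h_nk_n$ for some $n$, with $h_i \in \langle\alpha\rangle$ and $k_i \in \langle\beta\rangle$. The group $G_w \wr B$ is finitely presented, so we can enumerate the trivial words of this form. By (\ref{eq:dim}), we would know when we had found them all. This would solve the word problem in $G_w \wr B$, and hence in $G_w$, a contradiction. The last assertion follows because $\dim \cP_n$ is the number of loops of length $2n$ at the root of the principal graph.

For (2), let $s_1,\dots,s_e$ be non-trivial elements that generate $\Sigma$. For each $i$, amalgamate a copy of $SL_3(\Z)$ with $\Sigma$ by identifying an elementary matrix with $s_i$. Call the result $G$, and let $\cP = \cP[G]$. The group $G$ is finitely presented, and it is perfect because $SL_3(\Z)$ is. Since $H_3(\Z;\Z) = 0$, the Mayer--Vietoris sequence shows that $H_3(\Sigma;\Z)$ embeds in $H_3(G;\Z)$. So the latter is not finitely generated.

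If $G \wr B$ were of type $F_3$, then so would be its finite index subgroup $G^m$. Then $H_3(G^m;\Z)$ would be finitely generated, and so would its summand $H_3(G;\Z)$. By Theorem~\ref{thm:Fthree}, $\cP$ is therefore finitely generated but not finitely presented.

In $\Sigma$ and in $SL_3(\Z)$ we can decide whether an element is a power of one of the amalgamated elements, and find the exponent. So $G$ has solvable word problem, and so does $G \wr B$. Each space $\cP_n$ is then an explicitly computable space of graded linear maps, defined over the algebraic numbers, and the action of each tangle is computable. Choose generators with algebraic entries. We can compute the vector represented by any diagram. To list a basis, enumerate diagrams until they span a space of the dimension given by (\ref{eq:dim}). Expanding a diagram in this basis is linear algebra.

For (3), enumerate the words $w$, and let the $\cP^j$ be the planar algebras $\cP[G_w]$. Their presentations are computable by Lemmas~\ref{lem:rabin} and~\ref{lem:present}. Since $k$ is fixed, so is $B$, and so are the images $\alpha_0$ and $\beta_0$ of $\alpha$ and $\beta$ in $B$. Let $\cP^0 = \cP(B;\langle\alpha_0\rangle,\langle\beta_0\rangle)$. Choose $n$ so that $B$ is the quotient of $\Z/2 * \Z/3$ by relators of the form $h_1k_1 \cdots h_nk_n$.

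If $w = 1$ then $\cP[G_w] = \cP^0$. If $w \neq 1$ then $G_w \wr B$ contains a non-abelian free group, so $\cP[G_w]$ is non-amenable and has infinite depth. In this case every word that is trivial in $G_w \wr B$ is trivial in $B$, but one of the chosen relators of $B$ is non-trivial in $G_w \wr B$. By (\ref{eq:dim}), $\dim \cP[G_w]_n < \dim \cP^0_n$. An algorithm to distinguish the two cases would solve the word problem in $\Lambda$. This finishes the proof of Theorem~\ref{thm:main}.

%--------------------------------------------------

\end{document}
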